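\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cri}[thm]{Criterion}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mQ}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\DeclareMathOperator\Gal{Gal}

\begin{document}

\title{Preadmissibility and completely split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/\mQ$ be a Galois $l$-extension in which the prime $l$ splits completely. A theorem of Neftin uses double cosets to decide when a subfield $K$ of $L$ has the same preadmissible groups as $L$. We give a short proof of both directions of this theorem which does not use the structure of the maximal pro-$p$ Galois groups of $p$-adic fields. We also give an elementary construction of infinitely many such pairs $K\subset L$, of degrees $32$ and $64$. The two fields of each pair have the same admissible groups of odd order.
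\end{abstract}

\maketitle

\section{Introduction}

Every arithmetic invariant of number fields raises the question of how much two fields with the same invariant must have in common. The invariant considered here comes from division algebras. A finite group $G$ is \emph{$K$-admissible} if some $G$-extension of $K$, that is, some Galois extension with group $G$, is a maximal subfield of a central division algebra over $K$. Sonn \cite{Son} proved that the admissible groups of a number field determine its normal closure over $\mQ$, and asked whether they determine its degree. Neftin \cite{Nef} showed that the local version of this question has a negative answer. Our aim is to simplify his proof.

The local version originates in a criterion of Schacher \cite{Sch}.

\begin{cri}\label{schacher}
A finite group $G$ is admissible over a number field $K$ exactly when $K$ has a $G$-extension with the following property: for each prime $p$ dividing $|G|$, at least two primes of $K$ have a decomposition group containing a $p$-Sylow subgroup of $G$.
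\end{cri}

\begin{defn}
A prime $v$ of a number field $K$ \emph{supports} $(G,p)$ if some subgroup of $G$ of index prime to $p$ is a Galois group over $K_v$. The group $G$ is \emph{$K$-preadmissible} if one can choose two primes of $K$ supporting $(G,p)$ for each prime $p$ dividing $|G|$, with no prime of $K$ chosen twice. Number fields with the same preadmissible groups are \emph{equivalent by preadmissibility}.
\end{defn}

For subgroups $D,\mH$ of a finite group $\G$, let $S(D,\mH)$ be the number of double cosets $Dx\mH$ which are \emph{split}, meaning that $|Dx\mH|=|D||\mH|$. A group is \emph{metacyclic} if it has a cyclic normal subgroup with cyclic quotient. The main theorem of \cite{Nef} reads as follows.

\begin{thm}[{Neftin \cite[Theorem 1.5]{Nef}}]\label{main}
Let $L/\mQ$ be a finite Galois extension whose group $\G$ is an $l$-group, and suppose that the prime $l$ splits completely in $L$. For $\mH\leq\G$ and $K=L^{\mH}$, consider the conditions:
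\begin{enumerate}
\item[(a)] $S(D,\mH)\geq2$ for every decomposition group $D$ of $L/\mQ$;
\item[(b)] $K$ and $L$ are equivalent by preadmissibility.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. If $\G$ is not metacyclic, then {\rm(b)} implies {\rm(a)}.
\end{thm}

Examples are produced by the following consequence (cf.\ \cite[Corollary 1.6]{Nef}).

\begin{cor}\label{group}
Let $\mH\leq\G$ be finite $l$-groups with $S(D,\mH)\geq2$ for all metacyclic $D\leq\G$. Then $\mQ$ has a $\G$-extension $L$ in which $l$ splits completely. For every such $L$, the fields $L$ and $L^{\mH}$ have the same preadmissible groups and the same admissible groups of odd order.
\end{cor}

In \cite{Nef}, both directions of Theorem \ref{main} rely on the presentations of the maximal pro-$p$ Galois groups of $p$-adic fields, due to Shafarevich, Demushkin, Serre and Labute. For (a)$\Rightarrow$(b), the primes supporting $(G,p)$ are moved to primes above $p$. This requires realizing every metacyclic $p$-group over every $p$-adic field, case by case, with $\mQ_2$ treated separately in \cite{NV}. For (b)$\Rightarrow$(a), the presentations serve to realize certain wreath products.

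We use none of these presentations. When the $p$-Sylow subgroups are metacyclic, we move the supporting primes to primes that split completely in $L$, where $K$ and $L$ have the same completions. For the converse, one elementary abelian group for each $p$ is enough.

The fact that permits this move, Lemma \ref{tame}, is not new. Its Chebotarev argument is Liedahl's \cite[proof of Theorem 27]{Lid}, and Singh \cite[\S2]{Sin} showed that Liedahl's hypothesis always holds over tamely ramified fields. We give a direct proof. Neftin and Vishne \cite[\S2]{NV} used Liedahl's argument in a similar way to make supporting primes distinct. The idea of detecting local degrees by abelian $p$-groups comes from \cite{Son} and \cite[Proposition 2.4]{Nef}.

Theorem \ref{main} and Corollary \ref{group} are proved in Section \ref{equiv}. In Section \ref{constr}, a short lemma on elementary abelian normal subgroups gives the Sylow examples of \cite[\S3]{Nef} without counting or case analysis. It also gives infinitely many equivalent pairs of different degrees, obtained by adjoining square roots.

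\section{Equivalence by preadmissibility}\label{equiv}

Let $L/\mQ$ be a $\G$-extension, $\mH\leq\G$ and $K=L^{\mH}$. The completions of $L$ above a rational prime $p$ are isomorphic to each other, and we denote their degree over $\mQ_p$ by $d_p$. Throughout this section we assume that
\begin{equation}\label{coprime}
p\nmid d_p\quad\text{for every rational prime }p.
\end{equation}
This holds in Theorem \ref{main}, where every $d_p$ is a power of $l$ and $d_l=1$.

Besides Chebotarev's density theorem, the proof of Theorem \ref{main} uses two textbook facts on local fields.

\begin{enumerate}
\item[(T)] A finite tamely ramified Galois extension of $q$-adic fields has a metacyclic group. The Galois group of the maximal tamely ramified extension of $\mQ_q$ has the profinite presentation $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle$. See \cite[Chap.~VII, \S5]{NSW}.
\item[(A)] Let $[k:\mQ_p]=n$. Put $\delta=1$ if $k$ contains a primitive $p$-th root of unity, and $\delta=0$ otherwise. Then $C_p^{\,r}$ is a Galois group over $k$ if and only if $r\leq n+1+\delta$. This follows from local class field theory and $|k^*/k^{*p}|=p^{n+1+\delta}$. See \cite[Chap.~II, \S5 and Chap.~V, \S1]{ANT}.
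\end{enumerate}

\subsection{Primes and double cosets}

By Chebotarev's theorem, each cyclic subgroup of $\G$ is the decomposition group of a finite prime. In particular, the infinite primes contribute no further decomposition groups. We recall the standard interpretation of $S(D,\mH)$.

\begin{lem}\label{cosets}
Let $D$ be the decomposition group of a prime $w\mid p$ of $L$. Then $S(D,\mH)$ is the number of primes $v\mid p$ of $K$ with $[K_v:\mQ_p]=d_p$. For these primes, $K_v\cong L_w$.
\end{lem}

\begin{proof}
Sending $Dx\mH$ to the restriction $v$ of $x^{-1}w$ gives a bijection from the double cosets to the primes of $K$ above $p$. The group of $L_{x^{-1}w}/K_v$ is $x^{-1}Dx\cap\mH$. It is trivial exactly when $Dx\mH$ is split, because $|Dx\mH|=|D||\mH|/|x^{-1}Dx\cap\mH|$.
\end{proof}

\subsection{Metacyclic Sylow subgroups}

We show that metacyclic Sylow subgroups impose no condition on preadmissibility over subfields of $L$.

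\begin{lem}[cf.\ \cite{Lid,Sin}]\label{tame}
Every metacyclic $p$-group $P$ is a Galois group over $\mQ_q$ for infinitely many primes $q$ that split completely in $L$.
\end{lem}

\begin{proof}
Write $P=\langle x,y\rangle$ with $xyx^{-1}=y^t$. We may take $t\equiv1\pmod p$, since the $p$-element $x$ acts trivially on the group $\langle y\rangle/\langle y^p\rangle$ of order at most $p$. Let $\zeta$ be a root of unity of order $|P|$. The automorphism $\zeta\mapsto\zeta^t$ of $\mQ(\zeta)$ then has $p$-power order.

The field $E=L\cap\mQ(\zeta)$ is totally ramified at $p$, so $[E:\mQ]$ divides $d_p$ and is prime to $p$. Hence $\zeta\mapsto\zeta^t$ is the identity on $E$, and extends to an automorphism $\varphi$ of $L(\zeta)$ which is the identity on $L$.

By Chebotarev's theorem, infinitely many primes $q$ are unramified in $L(\zeta)$ with Frobenius element $\varphi$. Such a prime splits completely in $L$ and satisfies $q\equiv t\pmod{|P|}$. Thus $xyx^{-1}=y^q$, and $P$ is a Galois group over $\mQ_q$ by (T).
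\end{proof}

\begin{prop}\label{wild}
Let $F$ be a subfield of $L$. A finite group $G$ is $F$-preadmissible if and only if, for every $p$ whose Sylow subgroups in $G$ are not metacyclic,
\begin{equation}\label{two}
\text{at least two primes of $F$ above $p$ support $(G,p)$.}
\end{equation}
\end{prop}

\begin{proof}
Suppose that a prime $v\nmid p$ supports $(G,p)$. Then a $p$-Sylow subgroup of $G$ is a Galois group over a finite extension of $F_v$. It is therefore metacyclic: by (T) if $v$ is finite, and trivially if $v$ is infinite. So \eqref{two} is necessary.

Conversely, use the primes provided by \eqref{two} for the non-metacyclic Sylow subgroups. These primes are distinct for distinct $p$. For each remaining $p$ dividing $|G|$, Lemma \ref{tame} gives infinitely many primes of $F$ supporting $(G,p)$, and we take two that have not been used yet.
\end{proof}

\subsection{Equivalent subfields}

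It remains to compare \eqref{two} for $K$ and for $L$. We begin with the converse part of Theorem \ref{main}.

\begin{prop}\label{converse}
Suppose that $K$ and $L$ are equivalent by preadmissibility and that $|\G|$ is not a prime. Then $S(D,\mH)\geq2$ for every decomposition group $D\neq\G$.
\end{prop}

\begin{proof}
Let $D$ belong to a prime above $p$, and put $d=d_p=|D|$. As $D\neq\G$, the field $L$ has at least two primes above $p$.

Assume first that $d\geq2$. The group $C_p^{\,d+1}$ is $L$-preadmissible by (A), and hence is $K$-preadmissible. It is not metacyclic, so by Proposition \ref{wild} it is a Galois group over $K_v$ for two primes $v\mid p$. For either of them, $n=[K_v:\mQ_p]$ divides $d$, and $d\leq n+\delta$ by (A). If $n<d$, this forces $n=1$, $d=2$ and $\delta=1$. Then $\mQ_p$ contains a primitive $p$-th root of unity, so $p=2=d$, contradicting \eqref{coprime}. Hence $n=d$ for both primes, and $S(D,\mH)\geq2$ by Lemma \ref{cosets}.

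If $D=1$, choose a subgroup $C\leq\G$ of prime order. It is a proper decomposition group, so the first case gives $S(1,\mH)=[\G:\mH]\geq S(C,\mH)\geq2$.
\end{proof}

\begin{prop}\label{forward}
Suppose that $S(D,\mH)\geq2$ for every decomposition group $D\neq\G$. Then $K$ and $L$ are equivalent by preadmissibility.
\end{prop}

\begin{proof}
Fix a finite group $G$ and a prime $p$. By Proposition \ref{wild}, it suffices to show that \eqref{two} holds for $L$ if and only if it holds for $K$.

If it holds for $L$, the decomposition groups above $p$ are proper. By Lemma \ref{cosets}, two primes of $K$ above $p$ have the same completion as the primes of $L$ above $p$. Both therefore support $(G,p)$.

For the other direction we change base, as in \cite[Lemma 2.9]{Nef}. Let $v\mid p$ be a prime of $K$ supporting $(G,p)$ by means of a Galois extension $M/K_v$, and let $w\mid v$ be a prime of $L$. The index of $\Gal(ML_w/L_w)$ in $\Gal(M/K_v)$ is $[M\cap L_w:K_v]$, which divides $d_p$ and so is prime to $p$. Thus $w$ supports $(G,p)$. Distinct primes $v$ give distinct primes $w$.
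\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{forward} gives (a)$\Rightarrow$(b). All decomposition groups are metacyclic, by \eqref{coprime} and (T). So if $\G$ is not metacyclic, they are all proper and $|\G|$ is not a prime. Proposition \ref{converse} then gives (b)$\Rightarrow$(a).
\end{proof}

Note that the two propositions give an exact criterion for every Galois field of composite degree satisfying \eqref{coprime}. Its group may be metacyclic, and need not be an $l$-group.

To pass to Corollary \ref{group} we quote the same two realization theorems as \cite{Nef}.
\begin{enumerate}
\item[(S)] (Shafarevich; see \cite[Theorem 9.6.7]{NSW} or \cite[Theorem 1.1]{FL}.) Every finite $l$-group is the group of a Galois extension of $\mQ$ in which $l$ splits completely.
\item[(N)] (Neukirch \cite[Corollary 2]{Neu}.) Let $G$ be a finite solvable group whose order is prime to the number of roots of unity in a number field $F$. For finitely many primes $v$ of $F$, prescribe Galois extensions of $F_v$ whose groups embed in $G$. Then some $G$-extension of $F$ has these completions.
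\end{enumerate}

\begin{proof}[Proof of Corollary \ref{group}]
A field $L$ exists by (S). For any such $L$ the decomposition groups are metacyclic, so $L$ and $K=L^{\mH}$ are equivalent by preadmissibility by Theorem~\ref{main}.

Let $G$ have odd order and let $F$ be $K$ or $L$. We show that $G$ is $F$-admissible if and only if it is $F$-preadmissible. If $G$ is admissible, Criterion \ref{schacher} gives two supporting primes for each $p$ dividing $|G|$. As in the proof of Proposition \ref{wild}, they lie above $p$ when the $p$-Sylow subgroups are not metacyclic, so that proposition shows that $G$ is preadmissible.

Conversely, the only roots of unity in $L$ are $\pm1$. Indeed, $[L:\mQ]$ is odd if $l$ is odd, and $L$ embeds in $\mQ_2$ if $l=2$. Since $G$ is solvable by the Feit--Thompson theorem, (N) applies to the local extensions that witness preadmissibility. The resulting $G$-extension satisfies Criterion \ref{schacher}.
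\end{proof}

\section{Constructions}\label{constr}

\subsection{Elementary abelian normal subgroups}

The following lemma exhibits the two split double cosets required by Corollary \ref{group}.

\begin{lem}\label{rank}
Let $\mH\leq\G$ have prime order $l$, and suppose that its conjugates generate an elementary abelian group $V$ of order at least $l^4$. Then $S(D,\mH)\geq2$ for every metacyclic $D\leq\G$.
\end{lem}

\begin{proof}
The group $D\cap V$ is metacyclic and elementary abelian, so its order is at most $l^2$. Hence some conjugate $\mH'=x\mH x^{-1}$ is not contained in $D$, and therefore $D\cap\mH'=1$. As $|(D\cap V)\mH'|\leq l^3$, there is an element $y\in V$ outside $(D\cap V)\mH'=D\mH'\cap V$.

Both $x$ and $yx$ conjugate $\mH$ to $\mH'$, since $V$ is abelian. So $Dx\mH$ and $Dyx\mH$ are split. They are distinct because $y\notin D\mH'$.
\end{proof}

\subsection{Sylow subgroups of the symmetric group}

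We first recover the examples of \cite[Proposition 3.10]{Nef}.

\begin{exam}
An $l$-Sylow subgroup of $S_{l^n}$ is a wreath product $\G=V\rtimes Q$. Here $V$ is generated by $l^{n-1}$ disjoint $l$-cycles, and $Q$ is an $l$-Sylow subgroup of $S_{l^{n-1}}$, which permutes these cycles transitively. Let $\mH$ be generated by one of the cycles. Lemma~\ref{rank}, and hence Corollary \ref{group}, applies whenever $l^{n-1}\geq4$. This covers $n\geq3$ for every $l$, and $n=2$ for $l\geq5$.
\end{exam}

\subsection{Towers of square roots}

For $l=2$, the fields can be constructed directly, without (S).

\begin{prop}
There are infinitely many pairs of number fields $K\subset L$, of degrees $32$ and $64$, with the same preadmissible groups and the same admissible groups of odd order.
\end{prop}

\begin{proof}
Every element of $1+8\mathbb Z_2$ is a square, so $F=\mQ(\sqrt{17},\sqrt{41})$ embeds in $\mQ_2$. Let $q$ be an odd prime that splits completely in $F$. By the Chinese remainder theorem, there is an integer $\alpha\equiv1\pmod 8$ of $F$ with valuation $1$ at one prime above $q$ and valuation $0$ at the other three. Let $\alpha_1,\dots,\alpha_4$ be its conjugates, and put
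\[
K=F(\sqrt{\alpha_1},\sqrt{\alpha_2},\sqrt{\alpha_3}),\qquad L=K(\sqrt{\alpha_4}).
\]
The valuations above $q$ show that the $\alpha_i$ are independent modulo squares. Hence $L/\mQ$ is Galois of degree $64$, and $V=\Gal(L/F)\cong C_2^4$. Since each $\alpha_i\equiv1\pmod8$, the field $L$ also embeds in $\mQ_2$, so $2$ splits completely in it.

The group $V$ has a basis $h_1,\dots,h_4$, where $h_i$ changes the sign of $\sqrt{\alpha_i}$ and fixes the other three roots. Conjugation by $\Gal(L/\mQ)$ permutes the $h_i$ in the same way as the $\alpha_i$, hence transitively. So Lemma \ref{rank} applies to $\Gal(L/K)=\langle h_4\rangle$, and the last assertion of Corollary \ref{group} applies to $K\subset L$. Finally, $q$ ramifies in $L$, so varying $q$ gives infinitely many pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FL} A.~Fehm and F.~Legrand, \emph{A note on finite embedding problems with nilpotent kernel}, arXiv:2011.07536.

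\bibitem{Lid} S.~Liedahl, \emph{Presentations of metacyclic $p$-groups with applications to $K$-admissibility questions}, J. Algebra \textbf{169} (1994), 965--983.

\bibitem{Nef} D.~Neftin, \emph{Admissibility and field relations}, arXiv:0910.4156.

\bibitem{NV} D.~Neftin and U.~Vishne, \emph{Realizability and admissibility under extension of $p$-adic and number fields}, Doc. Math. \textbf{18} (2013), 359--382; arXiv:0911.3792.

\bibitem{Neu} J.~Neukirch, \emph{On solvable number fields}, Invent. Math. \textbf{53} (1979), 135--164.

\bibitem{ANT} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, second edition, Springer, 2008.

\bibitem{Sch} M.~Schacher, \emph{Subfields of division rings, I}, J. Algebra \textbf{9} (1968), 451--477.

\bibitem{Sin} D.~Singh, \emph{Admissible groups over number fields}, arXiv:2409.02333.

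\bibitem{Son} J.~Sonn, \emph{On equivalence of number fields}, Israel J. Math. \textbf{52} (1985), 239--244.

\end{thebibliography}

\end{document}
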